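\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\symm}{\mathfrak{S}}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\On}{\mathrm{On}}
\newcommand{\Off}{\mathrm{Off}}
\DeclareMathOperator{\reg}{reg}

\begin{document}

\title{Equations of the Plackett-Luce Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Plackett-Luce model for rankings of $n$ items is a projective variety of
dimension $n-1$. Sturmfels and Welker described it by a blow-up, computed its prime
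ideal for $n\leq 4$, and left open whether quadrics and cubics always generate that
ideal. We show that they do not for any $n\geq 6$, and we determine the order of
growth: the largest degree of a minimal generator is $2^{2^{\Theta(n)}}$.
The degree of the variety is only $2^{n^2+O(n\log n)}$. The complexity lies entirely
at infinity. The affine part, where the probabilities sum to one, is smooth and is
defined by quadrics.
\end{abstract}

\maketitle

\section{Introduction}

The Plackett-Luce model \cite{Luce,Plackett} is a family of probability distributions
on the symmetric group $\symm_n$, with one parameter $\theta_i$ for each item
$i\in[n]=\{1,\ldots,n\}$. We write $\theta_A=\sum_{i\in A}\theta_i$ for
$A\subseteq[n]$, and $\pi[k]=\{\pi(1),\ldots,\pi(k)\}$ for the $k$-th {\em prefix} of a
permutation $\pi$. The probability of $\pi$ is
\begin{equation}\label{eq:PL}
  P_\pi(\theta)\,=\,\prod_{k=1}^n\frac{\theta_{\pi(k)}}{\theta_{\pi[k]}}.
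\end{equation}
The Zariski closure of the model is a variety $\PL_n\subset\PP^{n!-1}$ over $\CC$.
Its homogeneous prime ideal $I_n$ consists of the polynomial constraints that the
model imposes.

The algebraic study of $\PL_n$ began with Sturmfels and Welker \cite[\S 7]{SW}.
Their main result on this model, \cite[Theorem 7.4]{SW}, describes \eqref{eq:PL} by
blowing up $\PP^{n-1}$ along the subspaces $\theta_A=\theta_B=0$, for $A$ and $B$
incomparable. They proposed this description as a tool for understanding $I_n$, and
they computed the first two cases. The ideal $I_3$ is Cohen-Macaulay, with three
quadrics and one cubic as generators. The ideal $I_4$ is generated by $105$ quadrics
and $75$ cubics. They left open whether degrees $2$ and $3$ suffice for $n\geq5$
\cite[Example 7.2]{SW}, and we know of no later progress on that question.

In this article we analyze the limit points that the blow-up adds to the model. We
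find that cubics are insufficient for every $n\geq 6$, and that the largest degree
$\Delta_n$ of a minimal generator of $I_n$ satisfies
$$ 2^{2^{n/700}}\,\leq\,\Delta_n\,\leq\,2^{n^2 2^n}\qquad\text{for all large } n. $$
Thus $\log\log\Delta_n$ has order exactly $n$. The single case $n=5$ of the question
in \cite{SW} remains undecided.

Doubly exponential degrees go back to Mayr and Meyer \cite{MM}, whose binomials we
use. Bayer and Stillman \cite{BS} transferred the phenomenon to syzygies. McCullough
and Peeva \cite{MP} turned such syzygies into generators of prime ideals by means of
Rees-like algebras, and so disproved the regularity conjecture of Eisenbud and Goto
\cite{EG}; see \cite{CCMPV} for Rees algebras. We borrow this idea. Those primes were
constructed for the purpose, whereas $I_n$ is given in advance, and our task is to find
the phenomenon inside it with a linear number of items. We do so with algebra retracts,
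in the spirit of Ohsugi, Herzog and Hibi \cite{OHH}. A related universality theorem
for the matroid of the linear forms $\theta_A$ is due to K\"uhne \cite{Kuehne}.

\smallskip

Section 2 treats $n=6$ by hand. Section 3 fixes notation and states the main theorem.
In Section 4 we construct a large class of retracts of the coordinate ring from the
boundary of $\PL_n$. One of them encodes the Mayr-Meyer binomials, and it yields the
lower bound in Section 5. Section 6 concerns the degree of $\PL_n$ and the upper
bound. Section 7 returns to the part of the variety that contains the probability
distributions.

\section{Six Items: A First Look}

For $n=3$ the need for a cubic can be seen on the plane
$$ p_{123}+p_{213}\,=\,p_{132}+p_{312}\,=\,p_{231}+p_{321}\,=\,0. $$
The three quadrics in \cite[Example 7.1]{SW} vanish on this plane, while the cubic
restricts to $2p_{123}p_{231}p_{312}$. So the plane meets $\PL_3$ in a triangle of
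lines. For six items we find a tetrahedron of planes. In this section we drop a common
factor from \eqref{eq:PL} and use the coordinates
$p_\pi(\theta)=\prod_{k=1}^{5}1/\theta_{\pi[k]}$.

\begin{Proposition}\label{prop:six}
There is a linear space $\Lambda\cong\PP^3$ that is not contained in $\PL_6$ but has
four distinct planes in $\PL_6$. Hence all forms of degree at most $3$ in $I_6$ vanish
on $\Lambda$.
\end{Proposition}

\begin{proof}
Let $v=(1,1,3,3,-4,-4)$. The proper nonempty sets $A$ with $v_A=0$ are the eight
{\em mixed triples}, which have one element in each of $\{1,2\},\{3,4\},\{5,6\}$.
For a mixed triple $A$, let $u_A\in\CC^{\symm_6}$ have $\pi$-coordinate
$\prod_{k=1,2,4,5}1/v_{\pi[k]}$ if $\pi[3]=A$, and $0$ otherwise. If
$\epsilon\in\CC^6$ has $\epsilon_A\neq0$ for all mixed triples, then
$$ \lim_{\tau\to0}\,\tau\cdot p(v+\tau\epsilon)\,=\,\sum_{A \text{ mixed}} u_A/\epsilon_A, $$
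so this point lies in $\PL_6$. Call the triples $135,146,236,245$ {\em even}, and let
$\Lambda$ be spanned by their four vectors $u_A$.

Fix three even triples. Their indicator vectors are independent, and their span
contains no other mixed triple. Indeed, for $135,146,236$ the coefficients of a linear
combination are its entries at $5,4,2$, and the other choices are symmetric to this
one. So there is an $\epsilon'$ with $\epsilon'_A=0$ for exactly these three mixed
triples. Put $\epsilon=\epsilon'+\sigma\epsilon''$, multiply the point above by
$\sigma$, and let $\sigma\to0$. The limit is the sum of $u_A/\epsilon''_A$ over our
three triples, where the $\epsilon''_A$ are arbitrary nonzero numbers. Hence $\PL_6$
contains the four coordinate planes of $\Lambda$.

Suppose that $q=u_{135}+u_{146}+u_{236}+u_{245}$ lies in $\PL_6$. Then
$p(\theta)\to q$ in $\PP^{719}$ along some sequence of parameters $\theta$.
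Let $\pi[3]$ be even, and exchange the first two entries $i,j$ of $\pi$. The ratio of
the two coordinates shows that $\theta_j/\theta_i\to v_j/v_i$. The even triples connect
all six items, so after rescaling we have $\theta\to v$. Then
$\theta_A\,p_\pi(\theta)\to(u_A)_\pi\neq0$ whenever $\pi[3]=A$ is mixed. Comparing
with $q$, we get $\theta_A/\theta_{135}\to1$ for even $A$, and
$\theta_{135}/\theta_{136}\to0$. This contradicts the identity
$2\theta_{136}=\theta_{135}+\theta_{146}+\theta_{236}-\theta_{245}$.
\end{proof}

\section{Definitions and General Results}

Let $\CC[p]$ be the polynomial ring in the unknowns $p_\pi$, $\pi\in\symm_n$. A form
$F\in\CC[p]$ lies in $I_n$ if and only if $F(P(\theta))=0$. We set $R_n=\CC[p]/I_n$.
Let $\delta_n$ be the least $d$ such that the forms of degree at most $d$ in $I_n$
define $\PL_n$ as a subscheme of $\PP^{n!-1}$. Then
$\delta_n\leq\Delta_n\leq\reg(I_n)$, where $\reg$ is the Castelnuovo-Mumford regularity.
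The following is our main result.

\begin{Theorem}\label{thm:main}
\begin{itemize}
\item[(i)] For every $n\geq6$, the forms of degree at most $3$ in $I_n$ do not define
$\PL_n$, even as a set.
\item[(ii)] For all sufficiently large $n$,
$$ 2^{2^{n/700}}\,\leq\,\delta_n\,\leq\,\Delta_n\,\leq\,\reg(I_n)\,\leq\,2^{n^22^n}. $$
\item[(iii)] We have $\,n^2-n\log_2n-O(n)\,\leq\,\log_2\deg(\PL_n)\,\leq\,n^2-n$.
\item[(iv)] The ring $R_n$ is not normal for $n\geq46$, and it is not Cohen-Macaulay
for all sufficiently large $n$.
\end{itemize}
\end{Theorem}

By (ii) and (iii), $\Delta_n$ is not bounded by any polynomial in $\deg(\PL_n)$. In
particular, the Plackett-Luce varieties violate the Eisenbud-Goto inequality for large
$n$. We have not tried to optimize the numbers $700$ and $46$, and we do not know
whether $(\log_2\log_2\Delta_n)/n$ converges.

We shall use two kinds of marginal probabilities. For an ordering $w$ of a set
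$B\subseteq[n]$, let $p_w$ be the sum of all $p_\pi$ such that $\pi$ lists the elements
of $B$ in the order $w$. For pairwise disjoint sets $A_1,\ldots,A_s$ and elements
$a_i\in A_i$, let $L(A_1,a_1;\ldots;A_s,a_s)$ be the sum of all $p_\pi$ such that, for
each $i$, the permutation $\pi$ lists $a_i$ last among the elements of $A_i$. The next
lemma is classical.

\begin{Lemma}\label{lem:marginal}
The substitution $p_\pi\mapsto P_\pi(\theta)$ sends $p_w$ to the probability
$P_w$ of $w$ in the Plackett-Luce model on $B$. It sends
$L(A_1,a_1;\ldots;A_s,a_s)$ to $\prod_{i=1}^s\theta_{a_i}/\theta_{A_i}$.
\end{Lemma}

\begin{proof}
It suffices to consider positive $\theta$. Take independent exponential random
variables $E_i$ with rates $\theta_i$. Then $P_\pi(\theta)$ is the probability that
$E_{\pi(1)}>\cdots>E_{\pi(n)}$. This gives the first claim. The minimum of the $E_j$,
$j\in A_i$, is attained at $a_i$ with probability $\theta_{a_i}/\theta_{A_i}$, and
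these events are independent for disjoint sets.
\end{proof}

In particular, the ratios $\theta_i/\theta_j$ are rational functions on $\PL_n$, so
$\dim\PL_n=n-1$.

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
Regard $\PP^{6!-1}$ as the coordinate subspace of $\PP^{n!-1}$ indexed by the
permutations that fix $7,\ldots,n$. Letting $\theta_n,\theta_{n-1},\ldots,\theta_7$
tend to infinity in turn shows that $\PL_6\subseteq\PL_n$. Given $F\in I_6$, replace
its unknowns by the marginals $p_w$ for $B=[6]$. By Lemma \ref{lem:marginal} the result
lies in $I_n$, and it restricts to $F$ on $\PP^{6!-1}$. Hence
$\PL_n\cap\PP^{6!-1}=\PL_6$, and the space $\Lambda$ of Proposition \ref{prop:six} has
the same properties with respect to $\PL_n$.
\end{proof}

\section{The Boundary and its Retracts}

Fix pairwise disjoint sets $U_1,\ldots,U_s\subseteq[n]$ and {\em anchors}
$a_i\in U_i$. Let $\EE_1,\ldots,\EE_s$ be nonempty families of subsets of $[n]$, and
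let $W_i\subseteq\CC^n$ be spanned by the indicator vectors $\one_A$ for $A\in\EE_i$.
We call $\EE=(\EE_1,\ldots,\EE_s)$ a {\em layered family}, with {\em layers} $\EE_i$,
if the following hold for each $i$.
\begin{itemize}
\item[(a)] Every $A\in\EE_i$ contains $a_i$ and is disjoint from $U_j$ for $j\neq i$.
\item[(b)] The sets $A\cap U_i$, for $A\in\EE_i$, have at least two elements, and
distinct members $A$ give incomparable sets.
\item[(c)] If $w\in W_i$ has all its entries on $U_i$ in $\{0,1\}$, then $w=0$ or
$w=\one_A$ with $A\in\EE_i$.
\end{itemize}
A {\em transversal} is a tuple $\bA=(A_1,\ldots,A_s)$ of pairwise disjoint sets
$A_i\in\EE_i$. We assume that one exists. To each transversal we attach
$$ M_\bA\,=\,\frac{1}{\theta_{A_1}\cdots\theta_{A_s}}\in\CC(\theta)
\qquad\text{and}\qquad L_\bA\,=\,L(A_1,a_1;\ldots;A_s,a_s)\in\CC[p]. $$
Let $R_\EE$ be the algebra generated by the $M_\bA$, graded by $\deg M_\bA=1$.

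\begin{Theorem}\label{thm:retract}
The algebra $R_\EE$ is a retract of $R_n$. More precisely, $M_\bA\mapsto L_\bA$ defines
a graded homomorphism $R_\EE\to R_n$, and there is a graded homomorphism
$\rho:R_n\to R_\EE$ with $\rho(L_\bA)=M_\bA$ that sends each $p_\pi$ to a scalar
multiple, possibly zero, of some $M_\bA$.
\end{Theorem}

\begin{proof}
By Lemma \ref{lem:marginal} we have
$L_\bA(P(\theta))=\theta_{a_1}\cdots\theta_{a_s}M_\bA$. The first factor does not
depend on $\bA$. So every homogeneous relation among the $M_\bA$ holds for the $L_\bA$
in $R_n$, and the first map is well defined.

We construct $\rho$ as a limit along an arc. Put $W=W_1+\cdots+W_s$, and call a
nonempty set $B$ {\em null} if $\one_B\in W$. By (a), the restriction of
$w_1+\cdots+w_s$ to $U_i$ is that of $w_i\in W_i$. By (c), a null set is therefore a
disjoint union of members of distinct layers, which we call its {\em parts}. No
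singleton is null, by (b). Suppose that $B\subseteq B'$ are null and that $A\in\EE_i$ is
a part of $B$. Then $a_i\in B'$, so $B'$ has a part $A'\in\EE_i$. Now
$A\cap U_i\subseteq B'\cap U_i=A'\cap U_i$, and (b) gives $A=A'$. Thus the set of
parts grows strictly along any chain of null sets.

Choose $v\in W^\perp$ generic, so that a nonempty set $B$ has $v_B=0$ exactly when it
is null. By (b) and (c), the restriction map $W_i\to\CC^{U_i}$ is injective. Hence there
are linear forms $\ell_j(\theta)$, for $j\in U_i$, with
$\sum_{j\in A\cap U_i}\ell_j=\theta_A$ for all $A\in\EE_i$. Define
$$ \vartheta_j\,=\,v_j+\tau^i\ell_j\ \text{ for } j\in U_i,\qquad
   \vartheta_j\,=\,v_j\ \text{ for } j\notin U_1\cup\cdots\cup U_s. $$
Then $\vartheta_A=\tau^i\theta_A$ for $A\in\EE_i$. So, if $B$ is null, the lowest term
of $\vartheta_B$ in $\tau$ is $\tau^i\theta_A$, where $A\in\EE_i$ is the part of $B$ with
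the smallest index $i$. For any other nonempty $B$ the lowest term is the
constant $v_B\neq 0$.

Let $B_1\subset\cdots\subset B_l$ be the null prefixes of a permutation $\pi$. The set
$B_h$ has at least $h$ parts, so $l\leq s$, and $\vartheta_{B_h}$ has order at most
$s-h+1$ in $\tau$. Hence $P_\pi(\vartheta)$ has a pole of order at most
$N=\binom{s+1}{2}$ at $\tau=0$. Equality holds if and only if $l=s$ and
$B_h=A_{s-h+1}\cup\cdots\cup A_s$ for all $h$, where $\bA=(A_1,\ldots,A_s)$ is a
transversal. In that case the leading coefficient is a constant times $M_\bA$. We set
$$ \rho(p_\pi)\,=\,\frac{1}{v_{a_1}\cdots v_{a_s}}\cdot
   \bigl(\tau^NP_\pi(\vartheta)\bigr)\big|_{\tau=0}. $$
Every form in $I_n$ vanishes at $\tau^NP(\vartheta)$, so $\rho$ is well defined on
$R_n$. Finally, Lemma \ref{lem:marginal} gives
$\tau^NL_\bA(P(\vartheta))=\vartheta_{a_1}\cdots\vartheta_{a_s}M_\bA$, and hence
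$\rho(L_\bA)=M_\bA$.
\end{proof}

Items outside $U_1\cup\cdots\cup U_s$ will be called {\em links}. They serve to make
members of different layers intersect. Links that belong to no member are allowed, so a
layered family on $[n]$ is also one on any larger set. We need two kinds of layers.

In a {\em free layer}, $U_i$ consists of the anchor and one {\em marker} for each
member. A member consists of the anchor, its own marker, and any set of links.
Conditions (a)--(c) are clear, and the indicator vectors of the members are independent.

In a {\em square layer}, $U_i$ consists of the anchor $a$ and five markers. One marker
$z$ forms the {\em rest set} $G^0=\{a,z\}$. The other four lie in pairwise disjoint sets
$X_1,X_2,Y_1,Y_2$, each consisting of one marker and some links. The remaining members
are the four {\em special sets} $G^{jk}=\{a\}\cup X_j\cup Y_k$. A vector in $W_i$ has
constant values $\xi_j$ on $X_j$ and $\eta_k$ on $Y_k$. If $\zeta$ is its value at $z$,
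then its value at $a$ is $\zeta+\xi_1+\xi_2=\zeta+\eta_1+\eta_2$. This implies (c), and
(a), (b) are clear. The only linear relation within the layer is
\begin{equation}\label{eq:square}
  \theta_{G^{11}}+\theta_{G^{22}}\,=\,\theta_{G^{12}}+\theta_{G^{21}}.
\end{equation}
The sum $W_1+\cdots+W_s$ is direct, so there are no further relations between layers.

\begin{Example}\label{ex:K4}
Take one free layer for each edge of the complete graph $K_4$, with one member for
each assignment of values $0,1$ to its two endpoints. This needs $30$ items. At each
vertex, with incident edges $e_1,e_2,e_3$, add a link for each of the pairs
$(e_1,e_2),(e_2,e_3)$ and each $\alpha\in\{0,1\}$. Put this link into the members for
the first edge that give the vertex the value $\alpha$, and into the members for the
second edge that give it the value $1-\alpha$. This needs $16$ more items. The
transversals correspond to the points of $\{0,1\}^4$, and the forms $\theta_A$ are
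independent. So $R_\EE$ is the toric ring of the binary graph model of $K_4$. By
\cite{Sullivant}, such a ring is normal if and only if the graph has no $K_4$ minor.
A retract of a normal domain is normal. Hence $R_n$ is not normal for $n\geq46$. \qed
\end{Example}

\section{The Lower Bound}

Given binomials $u_j-u_j'$ in a polynomial ring, we call two monomials {\em congruent}
if one is obtained from the other by a sequence of replacements
$wu_j\leftrightarrow wu_j'$, where $w$ is a monomial. We use the construction in
\cite[\S 6, Lemmas 6 and 8]{MM}, in the following form.

\begin{Theorem}[Mayr-Meyer]\label{thm:MM}
Let $k\geq1$ and $e=2^{2^k}$. There are $10k+4$ binomials in $14k+10$ variables, and
distinct variables $\mathsf{S},\mathsf{F},\mathsf{C},\mathsf{B}$, with the following
properties. All terms of the binomials have degree at most $5$. They are squarefree,
except for four terms that each contain one square. The monomials that are congruent to
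$\mathsf{SC}$ and divisible by $\mathsf{S}$ or $\mathsf{F}$ are exactly $\mathsf{SC}$
and $\mathsf{FCB}^e$.
\end{Theorem}

We replace each of the four squares $b^2$ by $bb'$, with a new variable $b'$, and we add
the binomial $b-b'$. Two monomials are congruent in the new system exactly when their
images under $b'\mapsto b$ are congruent in the old one. We now have $m=14(k+1)$
variables $x_1,\ldots,x_m$ and $10k+8$ binomials with squarefree terms. Put
$r=10(k+1)$ and write these binomials as $u_j-u_j'$ for $j=3,\ldots,r$. The monomials
$u_1=\mathsf{SC}$ and $u_2=\mathsf{FC}$ satisfy:
\begin{itemize}
\item[(M1)] $u_1$ is congruent to a multiple of $u_2$;
\item[(M2)] no proper multiple of $u_1$ is congruent to $u_1$;
\item[(M3)] no multiple of $u_2$ of degree less than $e$ is congruent to $u_1$.
\end{itemize}
For uniformity, let $u_j'=u_j$ and $\epsilon_j=1$ for $j=1,2$, let $\epsilon_j=-1$ for
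$j\geq3$, and set
$$ f_j\,=\,u_j+\epsilon_ju_j'\qquad\text{for } j=1,\ldots,r. $$

We next build a layered family. Its retract will imitate the Rees algebra of the ideal
$\langle f_1,\ldots,f_r\rangle$, with Rees variable $t$. Let
$\Gamma=\{11,12,21,22\}$. For each $j$ we define sets of {\em required} variables:
$V_j^{11}=V_j^{12}$ consists of the variables in $u_j$, the set $V_j^{21}$ consists of
the variables in $u_j'$, and $V_j^{22}=\{t\}$. The layers are as follows.
\begin{itemize}
\item For each $j\in[r]$ there is a square layer, with members $G_j^0$ and $G_j^\gamma$,
$\gamma\in\Gamma$.
\item For each $\xi\in\{x_1,\ldots,x_m,t\}$ there is a free layer, the {\em switch}
$\xi$, with members $\On_\xi$ and $\Off_\xi^\gamma$, $\gamma\in\Gamma$. It
{\em watches} the square $j$ if $\xi\in V_j^\gamma$ for some $\gamma$.
\item There is one more free layer, the {\em control}, with members $K_j^\gamma$ for
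$j\in[r]$, $\gamma\in\Gamma$. It watches all squares.
\end{itemize}
For each pair of a free layer and a square that it watches, we create four links, and
we place one in each of the sets $X_1,X_2,Y_1,Y_2$ of that square. A member of the free
layer {\em admits} a special set of the square if it is disjoint from it. By giving the
member none, two or all of the four links, we can make it admit all four special sets,
exactly one prescribed special set, or none. We make these choices:
\begin{itemize}
\item $\On_\xi$ admits all special sets.
\item In a watched square $j$, the member $\Off_\xi^\gamma$ admits only $G_j^\gamma$ if
$\xi\notin V_j^\gamma$, and it admits no special set if $\xi\in V_j^\gamma$.
\item For $\gamma\neq22$, the only special set admitted by $K_j^\gamma$ is $G_j^\gamma$.
\item The special sets admitted by $K_j^{22}$ are the $G_i^{22}$ with $i\neq j$.
\end{itemize}
There are no other intersections between members of different layers. Note that
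\begin{equation}\label{eq:forced}
  \text{a transversal that contains $G_j^\gamma$ contains $\On_\xi$ for all }
  \xi\in V_j^\gamma.
\end{equation}
The squares have $6r$ anchors and markers, the switches have $6(m+1)$, and the control
has $4r+1$. Each square is watched by at most $12$ layers, so there are at most $48r$
links. The total is at most $58r+6m+7\leq671(k+1)$ items.

\begin{Theorem}\label{thm:lower}
If $k\geq1$ and $n\geq671(k+1)$, then $\,\delta_n\geq 2^{2^k}/(64(k+1))$.
\end{Theorem}

\begin{proof}
Let $\EE$ be the layered family above, and put $D=m+5r=64(k+1)$. We shall find a nonzero
point $q$ on the affine cone over $\PL_n$ and a vector $\eta$ with two properties. Every
form $F\in I_n$ of degree less than $e/D$ has $dF_q(\eta)=0$, but some form $F\in I_n$
has $dF_q(\eta)\neq0$. Then the forms of degree less than $e/D$ define a scheme whose
tangent space at $q$ is too large, and the theorem follows.

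\smallskip\noindent{\sf A specialization:}
We assign the values
\begin{gather*}
 \theta_{G_j^{11}}\mapsto u_j,\qquad \theta_{G_j^{12}}\mapsto 2u_j,\qquad
 \theta_{G_j^{21}}\mapsto \epsilon_ju_j',\qquad \theta_{G_j^{22}}\mapsto f_j,\\
 \theta_{\On_{x_i}}\mapsto 1/x_i,\qquad \theta_{\On_t}\mapsto 1/(tf_1\cdots f_r),
\end{gather*}
and $\theta_A\mapsto1$ for all other members $A$. These values are nonzero and respect
the relations \eqref{eq:square}. So they define a homomorphism
$\phi$ to $\CC(x,t)$ from the ring generated by the $\theta_A^{\pm1}$, where $A$ runs
over all members.

Consider a transversal $\bA$. If its control member is $K_j^\gamma$ with
$\gamma\neq22$, then $G_j^\gamma$ is the only special set that it can contain. By
\eqref{eq:forced}, and because $u_j$ and $u_j'$ are squarefree, the resulting denominator
of $\phi(M_\bA)$ is cancelled by the switches. If the control member is $K_j^{22}$, then
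the only possible denominators are the $f_i$ with $i\neq j$. By \eqref{eq:forced}, they
occur only together with $\On_t$, which cancels them and leaves the factor $f_j$. We
conclude that
\begin{equation}\label{eq:shape}
 \phi(M_\bA)\in\CC[x]\ \text{ if }\On_t\notin\bA,\qquad
 \phi(M_\bA)\in tf_j\cdot\CC[x]\ \text{ for some $j$ if }\On_t\in\bA.
\end{equation}
In both cases the degree in $x$ is at most $D$.

Let $\rho$ be as in Theorem \ref{thm:retract}, and write
$\phi(\rho(p_\pi))=\alpha_\pi(x)+t\beta_\pi(x)$. The polynomials $\alpha_\pi,\beta_\pi$
have degree at most $D$, and each $\beta_\pi$ is a multiple of some $f_j$. Let
$\lambda:\CC[x]\to\CC$ be the linear map that adds up the coefficients of all monomials
congruent to $u_1$. We define
$$ q_\pi\,=\,\alpha_\pi(0)\qquad\text{and}\qquad\eta_\pi\,=\,\lambda(\beta_\pi). $$
Every $F\in I_n$ satisfies $F(\alpha+t\beta)=0$, and so $F(q)=0$. Fix a transversal
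$\bA_0$ consisting of all rest sets, all $\Off_\xi^{11}$, and one control member. Then
$L_{\bA_0}(q)=\phi(M_{\bA_0})=1$, so $q\neq0$.

\smallskip\noindent{\sf Equations of low degree:}
Let $\beta$ be a multiple of some $f_j$, and let $g\in\CC[x]$ be such that
$\deg g+\deg\beta<e$. We claim that
\begin{equation}\label{eq:lambda}
 \lambda(g\beta)\,=\,g(0)\,\lambda(\beta).
\end{equation}
For $j\geq3$ both sides vanish by the definition of congruence. For $j=2$ both sides
vanish by (M3). For $j=1$ the claim follows from (M2), which says that
$\lambda(gu_1)=g(0)$ for all $g$.

Now let $F\in I_n$ be a form of degree less than $e/D$. The coefficient of $t$ in
$F(\alpha+t\beta)=0$ gives $\sum_\pi(\partial F/\partial p_\pi)(\alpha)\,\beta_\pi=0$.
Applying $\lambda$ and \eqref{eq:lambda}, we obtain $dF_q(\eta)=0$.

\smallskip\noindent{\sf An equation of high degree:}
Here we compute in $\CC(\theta)$, before specializing. Put $z_\bA=M_\bA/M_{\bA_0}$. By
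\eqref{eq:shape}, $\phi$ maps the algebra $\CC[\,z_\bA:\On_t\notin\bA\,]$ into $\CC[x]$.
Let $\OO$ be the localization of this algebra at the preimage of
$\langle x_1,\ldots,x_m\rangle$. An element of $\OO$ is a unit if and only if its image
under $\phi$ is nonzero at $x=0$.

Changing $\bA_0$ in a single free layer gives another transversal. This shows that
$\theta_A/\theta_{A'}$ is a unit of $\OO$ when $A,A'$ are two control members or two
$\Off$ members of the same switch. It also shows that
$\tilde x_i=\theta_{\Off_{x_i}^{11}}/\theta_{\On_{x_i}}$ lies in $\OO$. For a monomial
$u$ in the $x_i$, let $\tilde u\in\OO$ be the same monomial in the $\tilde x_i$. Then
$\phi(\tilde u)=u$.

Fix $j$ and $\gamma\neq22$, and let $u$ be the product of the variables in $V_j^\gamma$.
Let $\bA$ consist of $K_j^\gamma$, $G_j^\gamma$, the rest sets of the other squares,
$\On_\xi$ for $\xi\in V_j^\gamma$, and $\Off_\xi^\gamma$ for all other $\xi$. This is a
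transversal. Up to a unit, $z_\bA$ equals $\tilde u\,\theta_{G_j^0}/\theta_{G_j^\gamma}$.
Its image $\phi(z_\bA)$ is a nonzero constant, so $z_\bA$ is itself a unit. Hence
$\theta_{G_j^\gamma}/\theta_{G_j^0}$ is $\tilde u$ times a unit. That unit has image
$1$, $2$, $\epsilon_j$ for $\gamma=11,12,21$ respectively. The relation \eqref{eq:square}
now gives
$$ \tilde f_j\,:=\,\theta_{G_j^{22}}/\theta_{G_j^0}\,=\,
   \sigma_j\tilde u_j+\sigma_j'\tilde u_j', $$
where $\sigma_j,\sigma_j'$ are units of $\OO$ with $\phi(\sigma_j)=1$ and
$\phi(\sigma_j')=\epsilon_j$.

For $j=1,2$ it follows that $\tilde f_j$ is $\tilde u_j$ times a unit. For $j\geq3$, the
elements $\tilde u_j$ and $\tilde u_j'$ agree modulo $\tilde f_j$ up to a unit factor.
Following the sequence of replacements that (M1) provides, we find
\begin{equation}\label{eq:member}
 \tilde f_1\,\in\,\tilde f_2\,\OO+\cdots+\tilde f_r\,\OO.
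\end{equation}

Let $\bB_j$ be the transversal that consists of $K_j^{22}$, $\On_t$, all
$\Off_{x_i}^{22}$, the rest set $G_j^0$, and all $G_i^{22}$ with $i\neq j$. Then
$\phi(M_{\bB_j})=tf_j$. Up to a unit of $\OO$, the function $z_{\bB_j}$ equals
$T\tilde f_j$, where
$$ T\,=\,\frac{\theta_{\Off_t^{11}}}{\theta_{\On_t}\,\tilde f_1\cdots\tilde f_r} $$
does not depend on $j$. By \eqref{eq:member}, $z_{\bB_1}$ is an $\OO$-linear combination
of $z_{\bB_2},\ldots,z_{\bB_r}$. We clear denominators in this relation, homogenize it
with $M_{\bA_0}$, and replace each $M_\bA$ by $L_\bA$. By Theorem \ref{thm:retract} the
result is a form
$$ F\,=\,H_1L_{\bB_1}-\sum_{j=2}^rH_jL_{\bB_j}\,\in\,I_n
   \qquad\text{with } H_1(q)\neq0. $$
From $\phi(\rho(L_{\bB_j}))=tf_j$ we get $L_{\bB_j}(q)=0$ and
$L_{\bB_j}(\eta)=\lambda(f_j)$. Moreover $\lambda(f_1)=2$, and $\lambda(f_j)=0$ for
$j\geq2$. Therefore $dF_q(\eta)=2H_1(q)\neq0$.
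\end{proof}

Taking $k=\lfloor n/671\rfloor-1$ gives the lower bound in Theorem \ref{thm:main} (ii).

\section{Degree and Regularity}

The degree of $\PL_n$ is governed by the number $T_n$ of linear threshold functions in
$n$ Boolean variables. Sharpening a theorem of Zuev, Kahn, Koml\'os and Szemer\'edi
\cite[\S4]{KKS} showed that $\log_2T_n=n^2-n\log_2n+O(n)$.

\begin{Proposition}\label{prop:degree}
For $n\geq2$ we have
$\ T_{n-1}/\bigl((n+1)4^n\bigr)\,\leq\,\deg(\PL_n)\,\leq\,2^{n(n-1)}$.
\end{Proposition}

\begin{proof}
As in the proof of \cite[Theorem 7.4]{SW}, we may parametrize $\PL_n$ by sending $p_\pi$
to the product of the $\theta_A$ over all nonempty sets $A$ that are not prefixes of
$\pi$. These are forms of degree less than $2^n$ on $\PP^{n-1}$. B\'ezout's theorem gives
the upper bound.

Consider the hyperplanes $\theta_A=0$ in $\mathbb{R}^n$ for the sets $A$ that
contain~$1$. The regions of this arrangement correspond to the threshold functions on
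$\{0,1\}^{n-1}$. Let $Z_d$ be spanned by the reciprocals of products of $d$ linearly
independent forms $\theta_A$ with $1\in A$. Orlik and Terao \cite{OT} proved that, for
any real arrangement, the sum of the dimensions of these spaces is the number of
regions. So $\dim Z_d\geq T_{n-1}/(n+1)$ for some $d\leq n$. By Lemma
\ref{lem:marginal}, the image of $(R_n)_d$ in $\CC(\theta)$ contains $\theta_1^dZ_d$.
On the other hand, the Hilbert function of an irreducible projective variety of
dimension $n-1$ and degree $E$ is at most $E\binom{d+n-1}{n-1}$ in degree $d$, by
Chardin \cite{Chardin}. Hence $\dim Z_d\leq4^n\deg(\PL_n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)--(iv)]
Part (iii) follows from Proposition \ref{prop:degree}. For the upper bound in (ii) we use
Hoa's bound for reduced rings \cite{Hoa}. It implies that a homogeneous prime ideal over
$\CC$ of degree $E$, whose quotient has Krull dimension $d\geq2$, has regularity at most
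$(E(E+1)/2)^{2^{d-2}}$. Here $d=n$ and $E\leq2^{n(n-1)}$, so
$\reg(I_n)\leq2^{n^22^n}$. The lower bound was proved in Section 5.

If $R_n$ is Cohen-Macaulay, then its quotient by a linear system of parameters has length
$\deg(\PL_n)$ and the same regularity. This forces $\reg(I_n)\leq\deg(\PL_n)$, which is
false for large $n$ by (ii) and (iii). The claim on normality is Example \ref{ex:K4}.
\end{proof}

\begin{Remark}
The models with a constraint poset in \cite[\S7]{SW} are parametrized by a subset of
the same forms, so both upper bounds hold for them too. Thus $2^{2^{\Theta(n)}}$ is also
the order of the largest generator degree over all constraint posets on $[n]$. \qed
\end{Remark}

\begin{Remark}
A projective variety is cut out as a set by forms of degree at most its own degree
\cite{Mumford}. For large $n$, the forms of degree at most $2^{n^2}$ in $I_n$ therefore
define a nonreduced scheme supported on $\PL_n$. We do not know the order of growth of
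the least degree that suffices to define $\PL_n$ as a set. \qed
\end{Remark}

\section{The Affine Model}

Probability distributions satisfy $h=1$, where $h=\sum_\pi p_\pi$. We close by showing
that none of the behavior found above occurs on that hyperplane. Write
$y_{A,a}=L(A,a)$, and note that $\sum_{a\in A}y_{A,a}=h$. By Lemma \ref{lem:marginal},
the ideal $I_n$ contains the quadrics
\begin{align}
 h\,y_{A,a}-y_{B,a}\sum_{b\in B}y_{A,b} &\qquad\text{for } a\in B\subseteq A,
 \label{eq:Q1}\\
 h\,p_{wa}-p_w\,y_{B\cup\{a\},a} &\qquad\text{for $w$ an ordering of $B\neq\emptyset$ and }
 a\notin B. \label{eq:Q2}
\end{align}
The quadrics \eqref{eq:Q1} express Luce's choice axiom \cite{Luce}. For $n=3$, smoothness
along the probability simplex was observed in \cite[Example 7.1]{SW}.

\begin{Theorem}\label{thm:affine}
For every $n$, the affine variety $\PL_n\cap\{h\neq0\}$ is smooth. Its prime ideal is
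generated by $h-1$ and the quadrics \eqref{eq:Q1} and \eqref{eq:Q2}.
\end{Theorem}

\begin{proof}
Let $Q$ be the quotient of $\CC[p]$ by these polynomials. We must show that $Q$ is smooth
and that the map $Q\to\CC(\theta)$, $p_\pi\mapsto P_\pi$, is injective. The $p_\pi$
generate the unit ideal of $Q$, so it suffices to prove both claims after inverting one
$p_\pi$. By symmetry we take $\pi$ to be the identity.

By \eqref{eq:Q2} we have $p_\sigma=\prod_ky_{\sigma[k],\sigma(k)}$ in $Q$ for all
$\sigma\in\symm_n$. So the $y_{A,a}$ generate $Q$, and inverting $p_\pi$ amounts to
inverting all $y_{[k],k}$. Put $t_k=y_{[k+1],k}/y_{[k+1],k+1}$ for $k<n$. Using
\eqref{eq:Q1} with $A=[k+1]$ and $B=[k]$, we find by induction that
$y_{[k],a}/y_{[k],k}=t_a\cdots t_{k-1}$ for $a\leq k$. Now let $B$ be any set with
largest element $k$, and put $s_B=\sum_{b\in B}t_b\cdots t_{k-1}$. Then \eqref{eq:Q1}
with $A=[k]$ reads
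$$ s_B\cdot y_{B,a}\,=\,t_a\cdots t_{k-1}\qquad\text{for } a\in B. $$
The case $a=k$ shows that $s_B$ is the inverse of $y_{B,k}$. Hence $Q[p_\pi^{-1}]$ is a
quotient of the polynomial ring in $t_1,\ldots,t_{n-1}$ localized at all $s_B$. The map
from this localization to $\CC(\theta)$ sends $t_k$ to $\theta_k/\theta_{k+1}$, so it is
injective. Therefore $Q[p_\pi^{-1}]$ equals the localization, which is smooth and
embeds into $\CC(\theta)$.
\end{proof}

In particular, the extraneous components in Theorem \ref{thm:main} (i) and the point $q$
of Section 5 all lie in the hyperplane $h=0$.

\begin{thebibliography}{99}

\bibitem{BS} D.~Bayer and M.~Stillman: On the complexity of computing syzygies,
{\em J. Symbolic Comput.} {\bf 6} (1988) 135--147.

\bibitem{CCMPV} G.~Caviglia, M.~Chardin, J.~McCullough, I.~Peeva and M.~Varbaro:
Regularity of prime ideals, {\em Math. Z.} {\bf 291} (2019) 421--435.

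\bibitem{Chardin} M.~Chardin: Une majoration de la fonction de Hilbert et ses
cons\'equences pour l'interpolation alg\'ebrique, {\em Bull. Soc. Math. France}
{\bf 117} (1989) 305--318.

\bibitem{EG} D.~Eisenbud and S.~Goto: Linear free resolutions and minimal multiplicity,
{\em J. Algebra} {\bf 88} (1984) 89--133.

\bibitem{Hoa} L.T.~Hoa: Finiteness of Hilbert functions and bounds for
Castelnuovo-Mumford regularity of initial ideals, {\em Trans. Amer. Math. Soc.}
{\bf 360} (2008) 4519--4540, {\tt arXiv:math/0608118}.

\bibitem{KKS} J.~Kahn, J.~Koml\'os and E.~Szemer\'edi: On the probability that a random
$\pm1$-matrix is singular, {\em J. Amer. Math. Soc.} {\bf 8} (1995) 223--240.

\bibitem{Kuehne} L.~K\"uhne: The universality of the resonance arrangement and its Betti
numbers, {\em Combinatorica} {\bf 43} (2023) 277--298.

\bibitem{Luce} R.D.~Luce: {\em Individual Choice Behavior}, Wiley, New York, 1959.

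\bibitem{MM} E.W.~Mayr and A.R.~Meyer: The complexity of the word problems for
commutative semigroups and polynomial ideals, {\em Adv. Math.} {\bf 46} (1982) 305--329.

\bibitem{MP} J.~McCullough and I.~Peeva: Counterexamples to the Eisenbud-Goto regularity
conjecture, {\em J. Amer. Math. Soc.} {\bf 31} (2018) 473--496.

\bibitem{Mumford} D.~Mumford: Varieties defined by quadratic equations, in
{\em Questions on Algebraic Varieties} (C.I.M.E., Varenna, 1969), Edizioni Cremonese,
Rome, 1970, 29--100.

\bibitem{OHH} H.~Ohsugi, J.~Herzog and T.~Hibi: Combinatorial pure subrings,
{\em Osaka J. Math.} {\bf 37} (2000) 745--757.

\bibitem{OT} P.~Orlik and H.~Terao: Commutative algebras for arrangements,
{\em Nagoya Math. J.} {\bf 134} (1994) 65--73.

\bibitem{Plackett} R.L.~Plackett: The analysis of permutations, {\em Appl. Statist.}
{\bf 24} (1975) 193--202.

\bibitem{SW} B.~Sturmfels and V.~Welker: Commutative algebra of statistical ranking,
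{\em J. Algebra} {\bf 361} (2012) 264--286, {\tt arXiv:1101.1597}.

\bibitem{Sullivant} S.~Sullivant: Normal binary graph models,
{\em Ann. Inst. Statist. Math.} {\bf 62} (2010) 717--726.

\end{thebibliography}

\end{document}
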